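# Model Theoretic Characterisations of Description Logic TBoxes from Compactness Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

The TBoxes of $\mathcal{ALC}$, of its extensions by inverse roles, counting and nominals, and of $\mathcal{EL}$ have been characterised as fragments of first order logic (FO) by invariance under global bisimulation or equi-simulation, together with conditions on unions and products. The existing proofs pass through $\omega$-saturated interpretations, and the case of $\mathcal{ALCQO}$ also needs a long analysis of unravellings.

We derive all these characterisations from one application of the compactness theorem. It shows that a sentence is equivalent to a TBox exactly if it holds in every interpretation whose points are each bisimilar to a point of one of its models. For $\mathcal{EL}$, equi-simulation replaces bisimulation and products remove disjunctions. No saturated interpretation, ultraproduct, Hennessy–Milner theorem or unravelling is needed. For $\mathcal{ALCO}$ and $\mathcal{ALCQO}$, one of the three original hypotheses turns out to be redundant.

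## 1. Introduction

### 1.1 TBox Characterisations in Context

This paper gives a short common proof of the TBox characterisations that form the main result of Piro's thesis [10]. A TBox imposes the same local condition on every element. For example, $\mathsf{Mother}\sqsubseteq\exists\,\mathsf{hasChild}.\top$ requires every mother to have a child. The question is which FO-sentences can be written in this form over the same signature.

For $\mathcal{ALC}$-concepts the answer is van Benthem's theorem [3]. De Rijke and Sturm [11] treated global modal definability. Lutz, Piro and Wolter [6] characterised TBoxes for the logics without nominals, for those with both nominals and inverse roles, and for $\mathcal{EL}$. The thesis adds $\mathcal{ALCO}$ and $\mathcal{ALCQO}$.

The shortest proof we know of is that of [6]. It builds a model and a countermodel of the sentence that satisfy the same concept inclusions, and replaces both by $\omega$-saturated interpretations. It then shows that these realise the same types, and obtains a bisimulation from a Hennessy–Milner theorem. Finally, compactness makes the TBox finite. Game-based proofs of related results, such as Otto's [9], avoid saturation at the price of model constructions and a locality analysis of FO.

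#### 1.1.1 Contribution

We shall prove the following theorem. Its notions are defined in Section 1.2 and at the start of Sections 3–5.

**Theorem 1.1.** *Let $\mathcal L$ be a logic in the table and $\varphi$ an FO-sentence over a signature $\tau$ of any cardinality. Then $\varphi$ is equivalent to an $\mathcal L$-TBox over $\tau$ iff it is invariant under the global relation $\sim^g$ of $\mathcal L$ and has the additional property listed.*

| $\mathcal L$ | Additional property | Theorems of [10] |
|---|---|---|
| $\mathcal{ALC}$, $\mathcal{ALCI}$, $\mathcal{ALCQ}$, $\mathcal{ALCQI}$, $\mathcal{EL}^\sqcup$ | invariant under disjoint unions | 2.3.7, 3.1.22, 3.2.37, 5.1.35 |
| $\mathcal{ALCO}$, $\mathcal{ALCQO}$ | preserved under coherent unions of generated subinterpretations | 4.2.27, 4.3.29 |
| $\mathcal{ALCIO}$, $\mathcal{ALCQIO}$ | preserved under nominal disjoint unions of generated subinterpretations | 4.4.34 |
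| $\mathcal{EL}$ | invariant under disjoint unions and preserved under direct products | 5.1.37 |

The only result we import is the **compactness theorem**: a set of FO-sentences has a model if each of its finite subsets has one. We use two sorts, which can be coded by unary predicates.

The simplification is that one compactness argument yields both the bisimulation and the finite TBox. We introduce a predicate $Z_k$ for the pairs reached after $k$ moves. If each $Z_k$ can answer every move within $Z_{k+1}$, then $\bigcup_k Z_k$ is a bisimulation. Finitely many of these requirements can be met by comparing finitely many concepts, and these concepts make up the TBox.

Several ingredients are borrowed. Describing a back-and-forth system in FO and applying compactness is Lindström's idea [5], used for bisimulation characterisations in [1, 2]. The relation $\rhd$ below is Sangiorgi's progression [12]. Our covering condition occurs in Lutz and Wolter's description of uniform interpolants [7]. The comparison of two unions in Section 3 is as in [6]. The product argument in Section 5 goes back to McKinsey [8], and products play the same part in [6]. Characteristic concepts and decomposition into generated subinterpretations are standard [4]. What we add is their combination into one criterion, Theorem 2.1, and the direct treatment of nominals that it permits.

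#### 1.1.2 Structure of the Paper

Section 2 proves the criterion for all logics at once. Sections 3–5 deduce Theorem 1.1. Section 6, which is not needed for this, recovers the characterisations on concept level.

### 1.2 Preliminaries

#### 1.2.1 Syntax and Semantics

A signature $\tau$ consists of binary *role names* and unary *atoms*. The atoms are concept names and, if $\mathcal L$ has the letter $\mathcal O$, individual names. An *interpretation* $\mathfrak I$ is a $\tau$-structure with non-empty domain $\Delta^{\mathfrak I}$. FO includes equality, and all families of interpretations are non-empty.

As in [10], $\mathbb K$ is the class of interpretations in which every individual name denotes a singleton. Models of $\varphi$, equivalence and invariance are always understood within $\mathbb K$. Without nominals this is no restriction.

The *roles* of $\mathcal L$ are the role names and, if $\mathcal L$ has the letter $\mathcal I$, their inverses. Its *grades* are all integers $m\ge1$ if it has the letter $\mathcal Q$, and only $m=1$ otherwise. In the $\mathcal{ALC}$-family, concepts are given by

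$$C::=\top\mid\bot\mid A\mid C\sqcap C\mid C\sqcup C\mid\neg C\mid\exists^{\ge m}r.C$$

for atoms $A$, roles $r$ and grades $m$. The last concept holds at $d$ if at least $m$ of the $r$-successors of $d$ satisfy $C$. The logic $\mathcal{EL}^\sqcup$ is $\mathcal{ALC}$ without $\neg$, and $\mathcal{EL}$ also lacks $\sqcup$. A *TBox* is a finite set of inclusions $C\sqsubseteq D$, each stating that every element satisfying $C$ satisfies $D$.

#### 1.2.2 Simulation and Bisimulation

For $Z,Z'\subseteq\Delta^{\mathfrak I}\times\Delta^{\mathfrak H}$ we write $Z\rhd Z'$ if the following *clauses* hold for all atoms $A$, roles $r$ and grades $m$.

- **$(A)$** If $(d,e)\in Z$ and $d$ satisfies $A$, then so does $e$.
- **$(r,m)$** If $(d,e)\in Z$ and $d_1,\dots,d_m$ are distinct $r$-successors of $d$, then $e$ has distinct $r$-successors $e_1,\dots,e_m$ with $(d_j,e_j)\in Z'$ for all $j$.

Each clause is a single FO-sentence. We call $Z$ a *simulation* if $Z\rhd Z$, and a *bisimulation* if $Z^{-1}$ is a simulation too.

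We write $(\mathfrak I,d)\sim(\mathfrak H,e)$ if there are simulations $Z\ni(d,e)$ and $Y\ni(e,d)$ in the two directions, with $Y=Z^{-1}$ if $\mathcal L$ has negation. This is the appropriate bisimilarity for the $\mathcal{ALC}$-family, and equisimilarity for $\mathcal{EL}$ and $\mathcal{EL}^\sqcup$. The games of [10] define the same relations: the pairs reached under a winning strategy form a (bi)simulation, and staying within a (bi)simulation is a winning strategy.

Simulations are closed under composition and union. Hence $\sim$ is an equivalence relation, and is itself a bisimulation if $\mathcal L$ has negation. By induction on concepts, $\sim$-related points satisfy the same $\mathcal L$-concepts.

**Definition 1.2.** A class of interpretations *covers* $\mathfrak H$ if every point of $\mathfrak H$ is $\sim$-related to a point of some member of the class. We write $\mathfrak I\sim^g\mathfrak H$ if each of the two covers the other. A sentence is *closed under covering* if it holds in every member of $\mathbb K$ that is covered by its models.

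The *generated subinterpretation* $\mathfrak I(d)$ is the restriction of $\mathfrak I$ to $d$ and the points reachable from $d$ along roles of $\mathcal L$. With inverse roles it is the connected component of $d$. The inclusion of $\mathfrak I(d)$ in $\mathfrak I$ is a bisimulation, and so is the inclusion of a summand in a disjoint union.

## 2. The Characterisation of TBoxes by Covering

**Theorem 2.1.** *An FO-sentence $\varphi$ is closed under covering iff it is equivalent to a finite set of inclusions*

$$C\sqsubseteq D_1\sqcup\dots\sqcup D_k\qquad(k\ge0)$$

*where $C,D_1,\dots,D_k$ are $\mathcal L$-concepts. For $\mathcal L\neq\mathcal{EL}$, these sets are just the $\mathcal L$-TBoxes.*

The proof will follow a lemma and a proposition. Let $\Gamma$ be a finite set of $\mathcal L$-concepts. The *$\Gamma$-type* of a point is the set of members of $\Gamma$ that it satisfies. For $s\subseteq\Gamma$, let $X_s$ be the conjunction of the members of $s$ and, if $\mathcal L$ has negation, of the negations of the members of $\Gamma\setminus s$.

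We write $d\le_\Gamma e$ if $e$ satisfies $X_s$ for the type $s$ of $d$. This means equality of types if $\mathcal L$ has negation, and inclusion of types otherwise.

**Lemma 2.2.** *For each finite set $S$ of clauses and each finite $\Gamma$ there is a finite $\Gamma^+$ such that, between any two interpretations, the clauses in $S$ hold for $Z={\le_{\Gamma^+}}$ and $Z'={\le_\Gamma}$.*

*Proof.* Let $\Gamma^+$ contain $A$ for each clause $(A)$ in $S$, and $\exists^{\ge j}r.X_s$ for each clause $(r,m)$ in $S$, each $1\le j\le m$ and each $s\subseteq\Gamma$. The clauses for atoms are immediate.

For $(r,m)$, let $d\le_{\Gamma^+}e$ and let $d_1,\dots,d_m$ be distinct $r$-successors of $d$. If exactly $j\ge1$ of them have type $s$, then $d$ satisfies $\exists^{\ge j}r.X_s$, and hence so does $e$. This provides distinct partners for these $j$ points. If several types occur, then $m>1$, so $\mathcal L$ has negation. The concepts $X_s$ are then mutually exclusive, so partners for different types are distinct too. □

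We now consider two-sorted structures consisting of interpretations $\mathfrak H$ and $\mathfrak M$, a relation $R\subseteq\Delta^{\mathfrak H}\times\Delta^{\mathfrak M}$, and possibly further relations.

**Proposition 2.3.** *Let $\Sigma$ be a set of FO-sentences about such structures. Suppose that for every finite $\Gamma$ it has a model in which $R$-related points have the same $\Gamma$-type. Then it has a model in which $R\subseteq{\sim}$.*

*Proof.* Take new predicates $Z_k\subseteq\Delta^{\mathfrak H}\times\Delta^{\mathfrak M}$ and $Y_k\subseteq\Delta^{\mathfrak M}\times\Delta^{\mathfrak H}$ for $k<\omega$. Add to $\Sigma$ the axioms

$$R\subseteq Z_0,\qquad R^{-1}\subseteq Y_0,\qquad Z_k\rhd Z_{k+1},\qquad Y_k\rhd Y_{k+1},$$

and also $Y_k=Z_k^{-1}$ if $\mathcal L$ has negation. In any model of the enlarged set, $\bigcup_kZ_k$ and $\bigcup_kY_k$ are simulations witnessing $R\subseteq{\sim}$.

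By compactness, it suffices to find a model when the $\rhd$-axioms are restricted to indices $k<n$ and to a finite set $S$ of clauses. Put $\Gamma_k=\emptyset$ for $k\ge n$, and $\Gamma_k=\Gamma_{k+1}^+$ for $k=n-1,\dots,0$. Take a model of $\Sigma$ in which $R$-related points have the same $\Gamma_0$-type. Interpret $Z_k$ and $Y_k$ as $\le_{\Gamma_k}$ in the two directions. Lemma 2.2 gives the required $\rhd$-axioms, and the others hold by the definition of $\le_\Gamma$. □

*Proof of Theorem 2.1.* Sets of inclusions are closed under covering, since $\sim$-related points satisfy the same concepts.

Conversely, let $\varphi$ be closed under covering. With a further binary predicate $E$, let $\Sigma$ say:

1. $\mathfrak H$ is in $\mathbb K$ and satisfies $\neg\varphi$.
2. $E$ is an equivalence relation on $\Delta^{\mathfrak M}$, no edge joins two different classes, and each class induces a model of $\varphi$ in $\mathbb K$.
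3. Every point of $\mathfrak H$ is $R$-related to some point of $\mathfrak M$.

To express item 2, relativise $\varphi$ and each sentence "$a$ is a singleton" to the class of $y$, and quantify $y$ universally. The item says that $\mathfrak M$ is a disjoint union of models of $\varphi$. The union itself need not be in $\mathbb K$.

Since $\varphi$ is closed under covering, no model of $\Sigma$ has $R\subseteq{\sim}$. Proposition 2.3 therefore gives a finite $\Gamma$ such that in no model of $\Sigma$ do all $R$-related points have the same $\Gamma$-type. Let

$$\mathcal T=\Big\{\textstyle\bigsqcap s\sqsubseteq\bigsqcup(\Gamma\setminus s)\ \Big|\ s\subseteq\Gamma\text{ is not the type of any point in a model of }\varphi\Big\}.$$

The inclusion for $s$ says that no point has type $s$. So $\varphi$ implies $\mathcal T$.

Suppose that some $\mathfrak H$ in $\mathbb K$ satisfies $\mathcal T$ and $\neg\varphi$. Each type occurring in $\mathfrak H$ then occurs in a model of $\varphi$. Let $\mathfrak M$ be the disjoint union of one such model for each type, let the $E$-classes be the summands, and let $R$ relate points of equal type. This is a model of $\Sigma$, contrary to the choice of $\Gamma$. □

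## 3. The Characterisation of TBoxes without Nominals

A sentence is *invariant under disjoint unions* if it holds in $\biguplus_i\mathfrak I_i$ exactly when it holds in every $\mathfrak I_i$.

**Theorem 3.1.** *Let $\mathcal L\ne\mathcal{EL}$ have no nominals. Then $\varphi$ is equivalent to an $\mathcal L$-TBox iff it is invariant under $\sim^g$ and under disjoint unions.*

*Proof.* A disjoint union is covered by its summands and covers each of them. So closure under covering implies both invariances.

Conversely, assume both invariances and let $\mathfrak H$ be covered by the models of $\varphi$. Choose a witnessing model for each point of $\mathfrak H$, and let $\mathfrak M$ be their disjoint union. Then $\mathfrak M\models\varphi$ and $\mathfrak M\sim^g\mathfrak M\uplus\mathfrak H$. Hence $\mathfrak M\uplus\mathfrak H\models\varphi$, and so $\mathfrak H\models\varphi$. Now apply Theorem 2.1. □

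## 4. The Characterisation of TBoxes with Nominals

### 4.1 Coherent Unions

A disjoint union may contain several copies of an individual, so the operation must be adapted to stay within $\mathbb K$. Let $\mathfrak N=\biguplus_i\mathfrak K_i$, where each individual name holds of at most one point in each $\mathfrak K_i$. The family is *coherent* if every individual name occurs in $\mathfrak N$ and any two points sharing an individual name are $\sim$-related.

Such points satisfy the same atoms. Hence "being equal or sharing an individual name" is an equivalence relation. Let $f$ map each point to a chosen representative of its class. Then $f(d)\sim d$ in $\mathfrak N$, and $f$ is injective on each summand.

**Definition 4.1.** The *coherent union* $\mathfrak N'$ has domain $f(\Delta^{\mathfrak N})$ and inherits its atoms from $\mathfrak N$. Its edges are

$$
\begin{aligned}
r^{\mathfrak N'}&=\{(f(d),f(d'))\mid(d,d')\in r^{\mathfrak N}\}&&\text{for }\mathcal{ALCO},\\
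r^{\mathfrak N'}&=\{(d,f(d'))\mid(d,d')\in r^{\mathfrak N},\ f(d)=d\}&&\text{for }\mathcal{ALCQO}.
\end{aligned}
$$

For $\mathcal{ALCIO}$ and $\mathcal{ALCQIO}$ the union is formed only if each individual name occurs in exactly one summand. Then $\mathfrak N'=\mathfrak N$, and it is called a *nominal disjoint union*.

We say that $\varphi$ is *preserved under these unions of generated subinterpretations* if $\mathfrak N'\models\varphi$ whenever $\mathfrak N'$ is defined and each $\mathfrak K_i$ is a generated subinterpretation of a model of $\varphi$. Everything below holds for any choice of representatives.

*Remark.* These are the operations of [10]. Only for $\mathcal{ALCQO}$ does the definition there look different. Definition 4.3.26 of [10] takes all finite paths, applies a recursive substitution, and identifies the resulting words that have the same last point. The substitution replaces the first non-representative $d$ on a path by $f(d)$ and continues along the edges leaving $f(d)$. By induction on length, every resulting word is a path in $\mathfrak N'$. Conversely, a point $d$ of $\mathfrak N'$ results from the path $d$, and an $r$-edge $(d,f(d'))$ from the path $d\,r\,d'$. Atoms are read off the last point, so the identification yields $\mathfrak N'$ up to isomorphism.

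**Lemma 4.2.** *$\mathfrak N'$ is in $\mathbb K$, and $\mathfrak N'\sim^g\mathfrak N$.*

*Proof.* The points carrying a given individual name form one class, which has one representative. So $\mathfrak N'$ is in $\mathbb K$. With inverse roles nothing more is needed. Otherwise put

$$Z=\{(d,e)\in\Delta^{\mathfrak N}\times\Delta^{\mathfrak N'}\mid(\mathfrak N,d)\sim(\mathfrak N,e)\}.$$

This contains every pair $(d,f(d))$, so it suffices to show that it is a bisimulation. Let $(d,e)\in Z$. The two points satisfy the same atoms.

Distinct $r$-successors $d_1,\dots,d_m$ of $d$ are matched in $\mathfrak N$ by distinct $r$-successors $e_j\sim d_j$ of $e$. The $e_j$ lie in one summand. So the $f(e_j)$ are distinct $r$-successors of $e$ in $\mathfrak N'$, and $(d_j,f(e_j))\in Z$.

In the other direction, any $m$ distinct $r$-successors of $e$ in $\mathfrak N'$ have the form $f(e_1),\dots,f(e_m)$, where the $e_j$ are distinct $r$-successors in $\mathfrak N$ of a single point $e'$ with $f(e')=e$. For $\mathcal{ALCQO}$ this holds with $e'=e$, and for $\mathcal{ALCO}$ it holds because $m=1$. Since $d\sim e\sim e'$ in $\mathfrak N$, the point $d$ has distinct $r$-successors $d_j\sim e_j$. Again $(d_j,f(e_j))\in Z$. □

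### 4.2 TBoxes with Nominals as FO-Fragment over $\mathbb K$

**Theorem 4.3.** *Let $\mathcal L$ have nominals. Then $\varphi$ is equivalent to an $\mathcal L$-TBox iff it is invariant under $\sim^g$ and preserved under the unions of generated subinterpretations in Definition 4.1.*

*Proof.* By Lemma 4.2, $\mathfrak N'$ is covered by the interpretations from which its summands were taken. So closure under covering implies both properties.

Conversely, assume both properties and let $\mathfrak H$ in $\mathbb K$ be covered by the models of $\varphi$. If $\mathcal L$ has inverse roles, let $G$ contain one point from each connected component of $\mathfrak H$. Otherwise let $G=\Delta^{\mathfrak H}$. For $e\in G$ choose a model $\mathfrak M_e$ of $\varphi$ with $(\mathfrak M_e,d_e)\sim(\mathfrak H,e)$, and put $\mathfrak K_e=\mathfrak M_e(d_e)$.

The bisimulation matches each path from $e$ with a path from $d_e$ and vice versa, so $\mathfrak K_e\sim^g\mathfrak H(e)$. The $\mathfrak H(e)$ exhaust $\mathfrak H$, whence

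$$\mathfrak N:=\biguplus_{e\in G}\mathfrak K_e\ \sim^g\ \mathfrak H.$$

In particular, each individual name $a$ occurs in $\mathfrak N$, and every point carrying it is $\sim$-related to the unique $a$-point of $\mathfrak H$. The family is therefore coherent. Moreover, $a$ occurs in $\mathfrak K_e$ iff it occurs in $\mathfrak H(e)$. With inverse roles this happens for exactly one $e\in G$.

Thus $\mathfrak N'$ is defined, and it satisfies $\varphi$. By Lemma 4.2 it lies in $\mathbb K$ and $\mathfrak N'\sim^g\mathfrak H$, so $\mathfrak H\models\varphi$. Now apply Theorem 2.1. □

For $\mathcal{ALCO}$ and $\mathcal{ALCQO}$, the thesis also assumes invariance under coherent unions of whole members of $\mathbb K$. For inverse roles, [6] allows summands with several components, and also passes from a union back to a summand in $\mathbb K$. We have not needed these assumptions. TBoxes satisfy them, because by Lemma 4.2 the union is covered by its summands and covers each of them. So the original formulations follow as well.

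## 5. The Characterisation of $\mathcal{EL}$-TBoxes

In a *direct product*, an atom or role holds iff it holds in every coordinate. The $r$-successors of a tuple are thus exactly the tuples of $r$-successors. By induction, a tuple satisfies an $\mathcal{EL}$-concept iff all its coordinates do.

**Theorem 5.1.** *$\varphi$ is equivalent to an $\mathcal{EL}$-TBox iff it is invariant under $\sim^g$ and disjoint unions and is preserved under direct products.*

*Proof.* $\mathcal{EL}$-TBoxes have the two invariances by Theorem 3.1 for $\mathcal{EL}^\sqcup$. They are preserved under products by the fact just noted.

Conversely, the proof of Theorem 3.1 shows that $\varphi$ is closed under covering. By Theorem 2.1 it is equivalent to finitely many inclusions $C\sqsubseteq D_1\sqcup\dots\sqcup D_k$ built from $\mathcal{EL}$-concepts. For $k=0$ this is the $\mathcal{EL}$-inclusion $C\sqsubseteq\bot$.

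For $k\ge1$, we claim that $\varphi$ implies $C\sqsubseteq D_j$ for some $j$. Otherwise choose for each $j$ a model of $\varphi$ with a point $d_j$ that satisfies $C$ but not $D_j$. The product of these models satisfies $\varphi$, yet $(d_1,\dots,d_k)$ satisfies $C$ and no $D_j$, a contradiction. Replacing each inclusion by this stronger consequence of $\varphi$ gives an equivalent $\mathcal{EL}$-TBox. □

This completes the proof of Theorem 1.1.

## 6. Application to Concepts

Proposition 2.3 also yields the characterisations of [10] on concept level. We write $\exists u.C$ for "$C$ holds somewhere", and continue to work within $\mathbb K$.

**Corollary 6.1.** *Let $\psi(x)$ be an FO-formula.*

1. *If $\psi$ is invariant under $\sim$, it is equivalent to a boolean combination of $\mathcal L$-concepts.*
2. *If $\psi$ has the same value at $\sim$-related points of $\sim^g$-related interpretations, it is equivalent to a boolean combination of $\mathcal L$-concepts $C$ and statements $\exists u.C$.*
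3. *If $\psi$ is preserved under $\mathcal{EL}$-simulations, it is equivalent to an $\mathcal{EL}^\sqcup$-concept. If it is also preserved under direct products, it is equivalent to an $\mathcal{EL}$-concept.*

*Proof.* Let $\Sigma$ say that $\mathfrak H$ and $\mathfrak M$ are in $\mathbb K$, and that $R$ contains a pair $(d,e)$ with $\mathfrak H\models\psi(d)$ and $\mathfrak M\models\neg\psi(e)$. For item 2, add that $R$ is total and surjective.

In items 1 and 2, Proposition 2.3 gives a finite $\Gamma$ such that the value of $\psi(d)$ depends only on the $\Gamma$-type of $d$ and, in item 2, on the set of $\Gamma$-types occurring in the interpretation. There are finitely many possibilities, each described by a formula of the required form.

For item 3, omit the $Y_k$ from the proof of Proposition 2.3. Its hypothesis becomes $R\subseteq{\le_\Gamma}$, and its conclusion becomes that $R$ is contained in a simulation. So $\psi$ is preserved along $\le_\Gamma$ for some finite set $\Gamma$ of $\mathcal{EL}$-concepts. It is then the disjunction of the $X_s$ over the types $s$ of points satisfying it. If $\psi$ is preserved under products and this disjunction is non-empty, the argument of Theorem 5.1, with $\psi$ in place of $C$, selects a single disjunct. □

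For a universal role with counting, prove item 1 with $u$ as a further role name, adding to $\Sigma$ that $u$ is universal in both sorts.

## 7. Conclusion

All the TBox characterisations of [10] follow from closure under covering, with products added for $\mathcal{EL}$. Lemma 2.2 and Proposition 2.3 replace the existence of saturated interpretations, the realisation of types and the Hennessy–Milner theorems. With nominals, coherence is automatic, because every summand is compared with the same interpretation $\mathfrak H$. Lemma 4.2 replaces the fourteen statements 4.3.12–4.3.25 of [10].

Like the proofs it replaces, the argument relies on compactness. It gives no bound on the size of the TBox and does not address finite interpretations.
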